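\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newcommand{\da}{\delta_{13}}
\newcommand{\ldm}{\Delta m^2_{31}}
\newcommand{\Ah}{\hat A}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\large\bf What improved energy resolution can and cannot do for DUNE\\ in presence of a light sterile neutrino}\\[0.3cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Simulations at selected parameter values show that better energy resolution raises the sensitivity of the Deep Underground Neutrino Experiment (DUNE) to CP violation, the mass hierarchy (MH) and the octant of $\theta_{23}$ when a light sterile neutrino is present. We treat this problem analytically, for general sterile angles and phases and for resolutions down to the ideal limit. The calculation is of third order in the small mixing parameters and exact in the matter potential. At this order, sterile mixing cannot exactly imitate a change of $\da$ or of the MH. It can imitate an octant flip in the appearance channel at all energies at once, so that no improvement of the resolution helps, and we find all such solutions. The octant is nevertheless fixed by the sign of the difference between the $\nu_\mu$ and $\bar\nu_\mu$ survival probabilities at their first minima. We show that allowed sterile mixing does not reverse this sign. This gives a lower bound on the octant sensitivity that holds for all CP phases, with its dependence on the resolution in closed form.
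\end{abstract}

\section{Introduction}

Three questions remain open in three flavor neutrino oscillations~\cite{deSalas}. They are whether the phase $\da$ violates CP, whether the MH is normal (NH) or inverted (IH), and whether $\theta_{23}$ lies in the lower octant (LO) or the higher octant (HO). DUNE~\cite{TDR} is designed to answer all three. Its answers could change if the three active neutrinos, the $(3+0)$ case, are joined by an eV-scale sterile state~\cite{Dasgupta,Dentler}, the $(3+1)$ case. Such a state adds an interference term with new phases to the appearance probability~\cite{Klop,Gandhi}.

The octant suffers most. Agarwalla, Chatterjee and Palazzo~\cite{ACP} showed, with a vacuum argument and a simulation at $\theta_{34}=0$, that the new term can mimic an octant flip. They concluded that no minimal sensitivity is guaranteed. A second baseline~\cite{Haba} and atmospheric neutrinos~\cite{CGP} have since been studied as remedies. It has also been observed that $\theta_{34}$, or its non-unitary counterpart, tends to increase the octant sensitivity~\cite{Haba,Pusty}.

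Another remedy is better energy reconstruction~\cite{DeRomeri,Friedland,CDM}. Parveen, Rout and Mehta~\cite{PRM} simulated DUNE with two resolutions at one set of sterile parameters and found that all three sensitivities improve. This leaves open what happens at other sterile parameters, how much a perfect detector would add, and whether the degeneracy of~\cite{ACP} can be removed in this way.

In the present study we address these questions analytically and obtain three results.
\begin{enumerate}
\item The appearance spectra fix $\da$ and the MH whatever the sterile parameters are. We give a sum rule for $\sin\da$ that contains no sterile parameter.
\item The appearance spectra have an octant degeneracy that holds in matter at every energy. We classify its solutions and find the sharp range of $\theta_{23}$ in which it occurs.
\item The disappearance spectra contain an octant signal whose sign is stable under allowed sterile mixing. It gives a guaranteed sensitivity, Eq.~\eqref{eq:law}, which is controlled by the energy resolution.
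\end{enumerate}
Several ingredients are known. The third order appearance probability in matter was given in~\cite{Chatto}. For three flavors, the matter correction to the disappearance minimum is in~\cite{AKS,DP}, and its role in the octant sensitivity of DUNE was pointed out in~\cite{Nath}. To our knowledge the sum rule, the classification, the sign bound and the resolution law are new. No simulation is used.

The article is arranged as follows. Sec.~\ref{sec:framework} gives the probabilities, and Sec.~\ref{sec:setup} the experimental inputs. Event rates and the $\chi^2$ are defined in Secs.~\ref{sec:event} and~\ref{sec:analysis}. The results are in Sec.~\ref{sec:result} and we conclude in Sec.~\ref{sec:conclusion}. Two appendices contain the longer derivations.

\section{Theoretical framework}
\label{sec:framework}

\subsection{Hamiltonian for the $(3+1)$ case}

We use the parameterization of~\cite{Klop,PRM},
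\begin{equation}
\mathcal U=T\,\mathrm{diag}(U,1),\qquad T=V_{34}O_{24}V_{14},\qquad U=O_{23}V_{13}O_{12}.
\end{equation}
Here $O_{ij}$ is a real rotation, $V_{ij}$ is a rotation with $(i,j)$ entry $s_{ij}e^{-i\delta_{ij}}$, and $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$. The matter has constant density and equal numbers of electrons and neutrons. Up to a multiple of the identity, the potential is then $V\,\mathrm{diag}(1,0,0,\frac12)$ with $V=\sqrt2G_FN_e$. We define
\begin{gather}
\Delta=\frac{\ldm L}{4E},\quad a=\frac{VL}{2},\quad \Ah=\frac a\Delta,\quad \alpha=\frac{\Delta m^2_{21}}{\ldm},\quad J=\alpha s_{12}c_{12}s_{13},\nonumber\\
u=(u_e,u_\mu,u_\tau)^T=(s_{14}e^{-i\delta_{14}},\,s_{24},\,s_{34}e^{-i\delta_{34}})^T,\qquad \xi_\beta=u_eu_\beta^*e^{i\da}.
\end{gather}
Thus $|\xi_\mu|=s_{14}s_{24}$ and $|\xi_\tau|=s_{14}s_{34}$. Following~\cite{Klop,ACP,Chatto}, we count
\begin{equation}
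s_{13},\ s_{14},\ s_{24},\ s_{34},\ \cos2\theta_{23}=\Od(\lambda),\qquad \alpha=\Od(\lambda^2),
\end{equation}
with $\lambda\approx0.15$ and $\Delta$ of order one. We do not expand in $a$.

In the basis rotated by $T$, only the potential couples the heavy state to the light ones. This coupling is suppressed by $2EV/\Delta m^2_{41}\lesssim2\times10^{-3}$ for $\Delta m^2_{41}=1$~eV$^2$ and $E\le10$~GeV, and we neglect it. The first three entries of the $e$, $\mu$ and sterile rows of $T$ are $(c_{14},0,0)$, $(-u_\mu u_e^*,c_{24},0)$ and $-u^\dagger+\Od(\lambda^3)$. The light states therefore evolve with $S=e^{-iHL}$, where
\begin{equation}
H=\frac{\ldm}{2E}\,U\,\mathrm{diag}(0,\alpha,1)\,U^\dagger+V\,\mathrm{diag}(c_{14}^2,0,0)+\frac V2\,uu^\dagger+\Od(\lambda^4).
\label{eq:H}
\end{equation}
This reduction is standard, and non-unitary mixing leads to the same form~\cite{Blennow}. After averaging over the fast phase, $P_{\mu\beta}=|\mathcal A_{\mu\beta}|^2+|\mathcal U_{\mu4}\mathcal U_{\beta4}|^2$, with
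\begin{subequations}
\begin{align}
\mathcal A_{\mu e}&=c_{14}\left(c_{24}S_{e\mu}-u_eu_\mu^*S_{ee}\right),\label{eq:Ame}\\
\mathcal A_{\mu\mu}&=c_{24}^2S_{\mu\mu}-u_e^*u_\mu S_{e\mu}-u_eu_\mu^*S_{\mu e}+\Od(\lambda^4).\label{eq:Amm}
\end{align}
\end{subequations}
For antineutrinos, $V$ and all phases change sign. The $(3+0)$ case is $u=0$.

\subsection{Appearance probabilities}

Let the upper sign refer to $\nu$ and the lower sign to $\bar\nu$, and put $f_\pm=\sin(\Delta\mp a)/(1\mp\Ah)$. In Appendix~\ref{app:P} we show that
\begin{equation}
P^\pm_{\mu e}=Cf_\pm^2+f_\pm\left[X_c\,\Delta\cos\Delta\mp X_s\,\Delta\sin\Delta+Y_1\sin\Delta\pm Y_2\cos\Delta\right]+\Od(\lambda^4).
\label{eq:five}
\end{equation}
The five coefficients do not depend on energy and are common to $\nu$ and $\bar\nu$:
\begin{subequations}\label{eq:coef}
\begin{align}
C&=2s_{13}^2(1-\cos2\theta_{23})+\sqrt2\,s_{13}\,\re(\xi_\mu+\xi_\tau),\\
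X_c+iX_s&=4J\,\frac{\sin a}{a}\,e^{i\da},\\
Y_1&=\sqrt2\,s_{13}\left[\cos a\ \re(\xi_\mu-\xi_\tau)+\sin a\ \im(\xi_\mu+\xi_\tau)\right],\\
Y_2&=2\sqrt2\,s_{13}\cos a\ \im\xi_\mu .
\end{align}
\end{subequations}
Eq.~\eqref{eq:five} rearranges the large $\Delta m^2_{41}$ limit of the result of~\cite{Chatto}. In this form one sees that the six real unknowns in $\theta_{23}$, $\da$, $\xi_\mu$ and $\xi_\tau$ multiply only five spectral shapes.

For $0<a<\pi/2$ these shapes are linearly independent on any energy interval. Suppose a combination vanishes for $\nu$. Divide it by $f_+$ and multiply by $\Delta-a$. The polynomial coefficients of $\sin\Delta$ and $\cos\Delta$ must vanish separately, so
\begin{equation}
C\Delta\cos a+(\Delta-a)(Y_1-X_s\Delta)=0,\qquad -C\Delta\sin a+(\Delta-a)(Y_2+X_c\Delta)=0 .
\end{equation}
The first identity gives $X_s=Y_1=C=0$. The second then gives $X_c=Y_2=0$.

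\subsection{Probability difference at the disappearance minimum}

At its first minimum, the dip near $|\Delta|=\pi/2$, the survival probability equals $c_{24}^4d_\pm^2+|\mathcal U_{\mu4}|^4$. The real amplitudes $d_\pm=\bar d\pm D$ are computed in Appendix~\ref{app:P}. Their mean is $\bar d=\cos2\theta_{23}+\Od(\lambda^2)$, which at DUNE is close to $\cos2\theta_{23}+s_{13}^2$. The two minima differ by
\begin{equation}
\Delta P^{\rm dip}_{\mu\mu}\equiv\min P^+_{\mu\mu}-\min P^-_{\mu\mu}=4\bar dD+\Od(\lambda^5).
\label{eq:dip}
\end{equation}
Let $\Ah_*=\pm2a/\pi$ be the value of $\Ah$ at the dip, positive for NH and negative for IH. Then
\begin{align}
\frac{D}{\Ah_*}={}&4g\,s_{23}^2s_{13}^2+\frac{s_{34}^2-s_{24}^2}{2}+2g'J\cos\da-\cos2\theta_{23}\,s_{24}s_{34}\cos\delta_{34}\nonumber\\
&+\sqrt2\,g\,s_{13}\,\re\!\left[\xi_\tau+(2-\Ah_*^2)\,\xi_\mu\right]+\Od(\lambda^4),
\label{eq:D}
\end{align}
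where
\begin{equation}
g=\frac{\cos^2a}{(1-\Ah_*^2)^2},\qquad g'=\frac{\sin^2a/\Ah_*^2-1}{1-\Ah_*^2}.
\end{equation}
The first two terms of Eq.~\eqref{eq:D} are of order $\lambda^2$ and contain no phase. All three CP phases enter only at order $\lambda^3$. For small $a$, the first term reproduces the three flavor result in Eq.~(A7) of~\cite{DP}.

\section{Details of the experiment}
\label{sec:setup}

\subsection{Baseline and oscillation parameters}

We take $L=1300$~km and a density of $2.85$~g/cc. This gives
\begin{equation}
a=0.356,\qquad |\Ah_*|=0.227,\qquad g=0.976,\qquad g'=1.44,
\end{equation}
and the dip lies at $E_*\approx2.6$~GeV. The oscillation parameters are those used in~\cite{PRM}, which are based on~\cite{deSalas,Dentler}. For NH (IH) they are $\theta_{12}=34.3^\circ$, $\theta_{13}=8.53^\circ$ $(8.58^\circ)$ and $\alpha=0.0294$ $(-0.0306)$. The benchmark sterile angles and their allowed ranges are
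\begin{gather}
\theta_{14}=5.7^\circ,\qquad\theta_{24}=5^\circ,\qquad\theta_{34}=20^\circ,\label{eq:bench}\\
\theta_{14}\le18.4^\circ,\qquad\theta_{24}\le6.05^\circ,\qquad\theta_{34}\le25.8^\circ.\label{eq:range}
\end{gather}
Although $\theta_{34}$ can be sizeable, it enters only through the potential in Eq.~\eqref{eq:H}. At the dip, $Vs_{34}^2/2$ is at most $2.2\%$ of $|\ldm|/2E$.

\subsection{Improved energy resolution}

We compare three resolutions $\sigma(E)$ for muon events, with energies in GeV.
\begin{itemize}
\item \emph{Nominal:} $\sigma=0.20\sqrt E$, the value tabulated in~\cite{PRM}.
\item \emph{Best reconstruction}~\cite{Friedland,CDM,PRM}: $\sigma=0.045E+0.001\sqrt E+0.048$ for $\nu$, and $\sigma=0.026E+0.001\sqrt E+0.085$ for $\bar\nu$.
\item \emph{Ideal:} the smearing is negligible on the scale of the dip. It still averages the $\Delta m^2_{41}$ phase, which only requires $\sigma/E\gg10^{-3}$.
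\end{itemize}
The resolution in $\Delta$ at the dip is $\sigma_\Delta=(\pi/2)\,\sigma(E_*)/E_*$. It is $0.195$ in the nominal case. For the best reconstruction it is $0.101$ for $\nu$ and $0.093$ for $\bar\nu$.

\section{Event rates}
\label{sec:event}

Let $n_0(E)$ be the unoscillated spectrum and $N_0$ its integral. Let $R_i(E)$ be the probability that an event of true energy $E$ is recorded in bin $i$. The expected counts are
\begin{equation}
N_i=\int dE\,R_i(E)\,n_0(E)\,P(E)+B_i ,
\end{equation}
where $B_i$ is the background and $i$ runs over both beam modes. We note the following.

\begin{itemize}
\item \emph{Appearance channel.} The intrinsic $\nu_e$ background is at the percent level. We count it as $B_i\gtrsim\lambda^2\int R_in_0\,dE$. The response $R_i$ is arbitrary.

\item \emph{Disappearance channel.} Let $x$ be the reconstructed value of $|\Delta|$, measured from the dip. Close to the dip, $P_{\mu\mu}^\pm$ is a parabola of unit leading coefficient and height $d_\pm^2$. Smearing a parabola raises it by the variance of the response. The event density in mode $j=\nu,\bar\nu$ is therefore
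\begin{equation}
n_j(x)\simeq\rho_j\,(x^2+w_j^2),\qquad w_j^2=(1-\epsilon_j)\,d_\pm^2+\epsilon_j\,d_\mp^2+\sigma_{\Delta,j}^2+b_j .
\label{eq:w}
\end{equation}
Here $\rho_j=(2E_*/\pi)\,n_0(E_*)$ is the number of unoscillated events per unit $\Delta$, $\epsilon_j$ is the wrong-sign fraction, and $b_j$ is the background divided by the unoscillated rate. We count $\sigma_\Delta$ and $\sqrt{b}$ as $\Od(\lambda)$ or smaller.
\end{itemize}
With $\epsilon=\epsilon_\nu+\epsilon_{\bar\nu}$, the oscillations contribute $4(1-\epsilon)\bar dD$ to $w_\nu^2-w_{\bar\nu}^2$.

\section{Analysis procedure}
\label{sec:analysis}

As in~\cite{PRM}, we use Pearson's statistic without fluctuations,
\begin{equation}
\Delta\chi^2=\min_{\rm test}\sum_i\frac{(N_i-N_i')^2}{N_i},
\end{equation}
where primes denote test values. The test points have $\da'=0,\pi$ for CP violation, the opposite sign of $\ldm$ for the MH, and the opposite sign of $\cos2\theta_{23}$ for the octant. The sterile parameters are marginalized in each case. The signal normalizations, the density, $\theta_{13}$, the solar parameters and $|\ldm|$ are known to a few percent. We count these errors as $\Od(\lambda^2)$, so they affect Eq.~\eqref{eq:five} only at order $\lambda^4$.

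Let $c=(C,X_c,X_s,Y_1,Y_2)$, and let $\tau_{ik}$ be the count that the $k$-th shape produces in bin $i$. For a test point with the true MH, the appearance channel contributes, at leading order,
\begin{equation}
\chi^2_{\rm app}=(c-c')^TG\,(c-c'),\qquad G_{kl}=\sum_i\frac{\tau_{ik}\tau_{il}}{N_i}=\Od(N_0/\lambda^2).
\label{eq:G}
\end{equation}
The detector enters only through $G$. Since the shapes are independent, $G$ is positive definite for an ideal detector, and by continuity for any sufficiently narrow response. We assume this property where a lower bound uses it.

\section{Results and discussion}
\label{sec:result}

\noindent{\bf Sensitivity to CP violation:}

By Eq.~\eqref{eq:coef}, every test point with $\da'=0,\pi$ has $X_s'=0$, whatever its sterile parameters. Minimizing Eq.~\eqref{eq:G} freely over the other four coefficients gives, at leading order,
\begin{equation}
\Delta\chi^2_{\rm CP}\ \ge\ \frac{16J^2\sin^2a}{a^2}\,\frac{\sin^2\da}{(G^{-1})_{ss}},
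\end{equation}
where $s$ labels $X_s$. This is of order $N_0\lambda^4\sin^2\da$, as in the $(3+0)$ case.

The sterile parameters can also be eliminated explicitly. At $|\Delta_1|=\pi/2$ and $|\Delta_2|=3\pi/2$, with $\Ah_n=a/\Delta_n$, Eq.~\eqref{eq:five} reads
\[
(1\mp\Ah_n)P^\pm_{\mu e}=\cos a\left[\frac{C\cos a}{1\mp\Ah_n}\mp X_s\Delta_n+Y_1\right].
\]
The coefficient $Y_1$ cancels in
\begin{equation}
W_n\equiv\frac{1-\Ah_n^2}{\Ah_n}\left[(1-\Ah_n)P^+_{\mu e}-(1+\Ah_n)P^-_{\mu e}\right]=2C\cos^2a-2X_s\cos a\,\frac{\Delta_n^2-a^2}{a},
\end{equation}
and $C$ cancels in the difference
\begin{equation}
W_1-W_2=8\pi^2J\,\frac{\sin2a}{a^2}\,\sin\da+\Od(\lambda^4).
\label{eq:sum}
\end{equation}
A detector that resolves the first two oscillation maxima thus measures $\sin\da$ without any input from the sterile sector. The idea is related to the model-independent tests of T violation in~\cite{SS}, which compare different baselines.

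\medskip
\noindent{\bf Sensitivity to the MH:}

At order $\lambda^2$, the ratio $P^+_{\mu e}/P^-_{\mu e}$ at $|\Delta|=\pi/2$ is $(1+\Ah_*)^2/(1-\Ah_*)^2$. It equals $2.5$ for NH and $0.40$ for IH. Sterile terms start at order $\lambda^3$, so $\Delta\chi^2_{\rm MH}$ remains of order $N_0\lambda^2$.

No choice of test coefficients in Eq.~\eqref{eq:five} makes the two hierarchies coincide. The non-oscillating part of $P^+_{\mu e}$ is a rational function of $E$, with a double pole $Ca^2/[2(\Delta-a)^2]$. Two equal spectra must have equal non-oscillating parts. For $C\neq0$ this is impossible, because the pole lies at positive $E$ for NH and at negative $E$ for IH.

\medskip
\noindent{\bf Sensitivity to the octant from appearance:}

Two points with the same MH have the same spectra through order $\lambda^3$ if and only if their five coefficients agree. Equality of $X_c$ and $X_s$ fixes $\da$. Equality of $Y_2$ makes $\xi_\mu-\xi_\mu'$ real. Equality of $Y_1$ and $C$ then gives the complete solution,
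\begin{gather}
\xi_\mu-\xi_\mu'=2t_1,\qquad \xi_\tau-\xi_\tau'=2t_1+2t_2(\sin a+i\cos a),\nonumber\\
\cos2\theta_{23}-\cos2\theta_{23}'=\frac{\sqrt2\,(2t_1+t_2\sin a)}{s_{13}},
\label{eq:deg}
\end{gather}
with $t_1$ and $t_2$ real.

The disappearance channel requires $\cos2\theta_{23}'=-\cos2\theta_{23}+\Od(\lambda^2)$ in the wrong octant. Suppose that both points obey $s_{14}s_{24}\le M_\mu$ and $s_{14}s_{34}\le M_\tau$, with $M_\mu\le M_\tau$. Then $|t_1|\le M_\mu$ and $t_1^2+2t_1t_2\sin a+t_2^2\le M_\tau^2$. At fixed $t_1$, the largest value of $2t_1+t_2\sin a$ is
\[
t_1(1+\cos^2a)+\sin a\,\sqrt{M_\tau^2-t_1^2\cos^2a}.
\]
Its derivative is at least $1$ for $|t_1|\le M_\tau$, so the maximum is at $t_1=M_\mu$. A wrong-octant solution therefore requires
\begin{equation}
|\cos2\theta_{23}|\le\kappa\equiv\frac{M_\mu(1+\cos^2a)+\sin a\,\sqrt{M_\tau^2-M_\mu^2\cos^2a}}{\sqrt2\,s_{13}} .
\label{eq:band}
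\end{equation}

Every value in this band is attained. Choose the true point to be
\begin{equation}
\xi_\mu=t_1,\qquad\xi_\tau=t_1+t_2(\sin a+i\cos a),\qquad\cos2\theta_{23}=\frac{2t_1+t_2\sin a}{\sqrt2\,s_{13}} .
\label{eq:blind}
\end{equation}
It has $C=2s_{13}^2$ and $Y_1=Y_2=0$, and so does its mirror image under
\begin{equation}
\theta_{23}\to\frac\pi2-\theta_{23},\qquad\delta_{14}\to\delta_{14}+\pi .
\end{equation}
The two probabilities differ by $\Od(\lambda^4)$ at every energy. Since $N_i\gtrsim\lambda^2\int R_in_0\,dE$, we obtain
\begin{equation}
\chi^2_{\rm app}=\Od(N_0\lambda^6)\qquad\text{for every response }R_i(E).
\label{eq:nogo}
\end{equation}
In the $(3+0)$ case, or well outside the band, Eq.~\eqref{eq:G} gives order $N_0\lambda^4$ instead.

Taking $M_\mu=0.0087$ and $M_\tau=0.034$ from Eq.~\eqref{eq:bench} gives $\kappa=0.13$, that is, $0.43\lesssim\sin^2\theta_{23}\lesssim0.57$. The mirror points have equal $|\mathcal U_{\beta4}|$, so short baseline data and priors on the sterile angles cannot separate them. The solutions with $t_2=0$ do not depend on $a$, so at this order they also survive a change of baseline or density. The solutions with $t_1=0$ exist even for $\theta_{24}=0$, where the vacuum interference term of~\cite{ACP} is absent.

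\medskip
\noindent{\bf Sensitivity to the octant from disappearance:}

We first show that $D$ has a fixed sign. Insert the values of Sec.~\ref{sec:setup} in Eq.~\eqref{eq:D} and give each phase-dependent term its most negative value. For both hierarchies,
\begin{equation}
\frac D{\Ah_*}\ \ge\ 0.0859\,s_{23}^2-0.0062-\frac{s_{24}^2}2-0.402\,s_{14}s_{24}+\frac{s_{34}^2}{2}-y\,s_{34},
\label{eq:Dbound}
\end{equation}
where $y=0.206\,s_{14}+|\cos2\theta_{23}|\,s_{24}$. The last two terms add up to at least $-y^2/2$ for any $\theta_{34}$. The least constrained angle can therefore do almost no harm. This happens because the sterile term $uu^\dagger$ in Eq.~\eqref{eq:H} is positive semidefinite.

For $0.4\le s_{23}^2\le0.6$, the right side of Eq.~\eqref{eq:Dbound} exceeds $0.020$ whenever $\theta_{14}\le5.7^\circ$ and $\theta_{24}\le5^\circ$. Over the whole range in Eq.~\eqref{eq:range} it exceeds
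\[
0.0343-0.0062-0.0056-0.0134-0.0038>0.005 .
\]
In that extreme corner the margin may be comparable to the neglected fourth order terms. Through third order, and for all CP phases, Eq.~\eqref{eq:dip} gives the sign rule
\begin{equation}
\mathrm{sign}\,\Delta P^{\rm dip}_{\mu\mu}=\mathrm{sign}\left(\bar d\ \ldm\right).
\label{eq:sign}
\end{equation}
For NH, the $\nu_\mu$ dip is shallower than the $\bar\nu_\mu$ dip in the LO and deeper in the HO. For IH the pattern is reversed. Here $\theta_{23}$ must be far enough from maximal that $\bar d$ has the sign of $\cos2\theta_{23}$, as our counting assumes.

We now convert the rule into a sensitivity. The wrong MH is already rejected at order $N_0\lambda^2$. A wrong-octant test point with the true MH has $\bar d'=-\bar d+\Od(\lambda^2)$, and its $D'$ has the same sign as $D$. It therefore misses $w_\nu^2-w_{\bar\nu}^2$ by $4(1-\epsilon)|\bar d|\,(|D|+|D'|)$. In Appendix~\ref{app:chi} we show that the other oscillation parameters, the normalizations and the energy scales cannot absorb this mismatch. The result is
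\begin{equation}
\boxed{\ \Delta\chi^2_{\rm octant}\ \ge\ \frac{16\,(1-\epsilon)^2\,\bar d^{\,2}\,\big(|D|+|D'|_{\min}\big)^2}{I_\nu^{-1}+I_{\bar\nu}^{-1}+s_{\rm cal}^2},\qquad I_j=\frac{\pi\rho_j}{\sqrt{\bar d^{\,2}+\sigma_{\Delta,j}^2+b_j}}\ }
\label{eq:law}
\end{equation}
up to relative corrections of order $\lambda$. Both $|D|$ and $|D'|_{\min}$ are bounded below by Eq.~\eqref{eq:Dbound}. The quantity $s_{\rm cal}$ is the uncertainty on the difference of $\sigma_\Delta^2+b$ between the two modes.

For negligible $s_{\rm cal}$, Eq.~\eqref{eq:law} is of order $N_0\lambda^6/w$. Once the dip is resolved, $w=\Od(\lambda)$, and this is one order larger than Eq.~\eqref{eq:nogo}. The order cannot be improved, because the survival probabilities of the mirror points differ only by $\Od(\lambda^3)$. At those points the sensitivity grows as $1/\sigma_\Delta$ until $\sigma_\Delta$ reaches $(\bar d^{\,2}+b)^{1/2}$, and then it saturates.

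Eq.~\eqref{eq:D} can be compared with a published simulation. For $\theta_{14}=\theta_{34}=0$, it predicts that $D$ vanishes near $s_{24}^2=4gs_{13}^2$, far outside Eq.~\eqref{eq:range}. At $2595$~km, $|\Ah_*|\approx0.5$ and $g\approx0.9$, so the zero is at $c_{24}\approx0.96$. At that baseline, Ref.~\cite{Pusty} finds a local drop in the octant sensitivity at $\alpha_{22}\approx0.96$--$0.97$, where $\alpha_{22}$ is the non-unitary counterpart of $c_{24}$. It traces the drop to matter effects in $P_{\mu\mu}$. It also finds a sharp rise when $\alpha_{33}$, the counterpart of $c_{34}$, is lowered, as the term $s_{34}^2/2$ suggests.

\medskip
\noindent{\bf Size of the effect:}

The $\Od(\lambda)$ correction to $I_j$ is not small in practice, because the depth of the dip is correlated with the normalization. To estimate the size of the effect we use a model that can be integrated exactly. We take $P=1-(1-d^2)\sin^2\Delta$ with constant $d$, a spectrum that is flat in $\Delta$, Gaussian smearing in $\Delta$, and $b=0$. Only events with $|x|\le\pi/4$ are kept. The normalization and the dip position are left free in each mode. Then
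\[
n(x)=\rho\,(p\cos^2x+q\sin^2x),\qquad p,q=1-\tfrac12(1-d^2)\left(1\pm e^{-2\sigma_\Delta^2}\right),
\]
and $\partial n/\partial d^2=(\rho-n)/(1-d^2)$. A shift of the dip is odd in $x$ and decouples. Projecting out the normalization gives
\begin{equation}
I=\frac{\int\rho^2/n\,dx-\left(\int\rho\,dx\right)^2\!\big/\!\int n\,dx}{(1-d^2)^2}
=\frac{\rho}{(1-d^2)^2}\left[\frac{2\arctan\sqrt{q/p}}{\sqrt{pq}}-\frac{\pi^2}{\pi(p+q)-2(q-p)}\right].
\label{eq:I}
\end{equation}
This tends to $\pi\rho/w$ for a narrow dip. For $|d|=0.1$ it gives $I/\rho=5.6$ at nominal resolution, $12.6$ ($\nu$) and $13.4$ ($\bar\nu$) for the best reconstruction, and $21.6$ in the ideal case. Each value is smaller than $\pi/w$.

Table~\ref{tab:res} uses these values in Eq.~\eqref{eq:law}. We assume $\rho_\nu=2\times10^4$, $\rho_{\bar\nu}=8\times10^3$ and $\epsilon=0.2$ as round numbers for an exposure of $624$~kt$\cdot$MW$\cdot$yr. The second column follows from Eq.~\eqref{eq:Dbound} with $s_{23}^2+s_{23}'^2=1$ and $|\cos2\theta_{23}|\le0.13$.

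\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
True and test sterile angles & $|D|+|D'|\ge$ & Nominal & Best rec. & Ideal\\
\hline
$(3+0)$ case & 0.0166 & 0.9 & 2.1 & 3.5\\
$\theta_{14}\le5.7^\circ$, $\theta_{24}\le5^\circ$, $\theta_{34}\le25.8^\circ$ & 0.0131 & 0.6 & 1.3 & 2.2\\
Fixed at Eq.~\eqref{eq:bench} & 0.0349 & 4.0 & 9.4 & 15\\
\hline
\end{tabular}
\caption{\footnotesize The bound on $\Delta\chi^2_{\rm octant}$ from the first disappearance dip alone, for arbitrary true and test CP phases. It is evaluated in the model of Eq.~\eqref{eq:I} with $|\bar d|=0.1$ ($\sin^2\theta_{23}\approx0.46$ or $0.56$) and $s_{\rm cal}=0$. The entries are proportional to the exposure. They are model estimates and not the output of a detector simulation.}
\label{tab:res}
\end{table}

In this model, the best reconstruction multiplies the bound by $2.4$. An ideal detector adds a further factor of only $1.6$. Better resolution also relaxes the calibration. The term $s_{\rm cal}$ equals the statistical error when the $\nu$--$\bar\nu$ difference in $\sigma$ is uncertain by $7\%$ of $\sigma$ in the nominal case, and by $19\%$ for the best reconstruction.

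\section{Conclusion}
\label{sec:conclusion}

We have extended the comparison of~\cite{PRM} from one sterile benchmark to general sterile angles and phases, and from two resolutions to the ideal limit. Through third order, sterile mixing produces no exact degeneracy for the MH or for $\da$, and Eq.~\eqref{eq:sum} isolates $\sin\da$.

For the octant, the two channels behave in opposite ways. Inside the band of Eq.~\eqref{eq:band}, there are sterile parameters for which no improvement of the resolution restores the appearance signal. The disappearance dips still determine the octant through Eq.~\eqref{eq:sign}, and there the resolution is decisive. A minimal sensitivity is therefore guaranteed for all CP phases, and it is given by Eq.~\eqref{eq:law}.

The guarantee is modest when $\theta_{34}$ is small. Our model gives about $1\sigma$, which is consistent with the loss of sensitivity found in~\cite{ACP}. For the benchmark angles of~\cite{PRM}, it rises from about $2\sigma$ at nominal resolution to $3\sigma$ with the best reconstruction and nearly $4\sigma$ with an ideal detector. A simulation with the real flux, backgrounds, non-Gaussian response and shape uncertainties is needed to turn these estimates into DUNE projections. We have not recomputed the CP fractions of~\cite{PRM}. The sign rule also assumes standard interactions, and a new matter potential for the sterile state~\cite{AFZ} could reverse it.

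\appendix
\numberwithin{equation}{section}

\section{Probabilities for the $(3+1)$ case}
\label{app:P}

We rotate Eq.~\eqref{eq:H} by $O_{23}$ and label the new basis $(e,2,3)$. In this basis $\nu_\mu$ has components $(0,c_{23},s_{23})$, and
\[
u_2=c_{23}u_\mu-s_{23}u_\tau,\qquad u_3=s_{23}u_\mu+c_{23}u_\tau,\qquad \xi_{2,3}=\frac{\xi_\mu\mp\xi_\tau}{\sqrt2}+\Od(\lambda^3).
\]
With $k=\ldm/2E$, the diagonal of $H$ is $(V,0,k)+\Od(\lambda^2)$. The off-diagonal entries are
\begin{align}
H_{e3}/k&=e^{-i\da}\left(s_{13}+\tfrac12\Ah\,\xi_3\right)+\Od(\lambda^3),\nonumber\\
H_{e2}/k&=\alpha s_{12}c_{12}+\tfrac12\Ah\,\xi_2\,e^{-i\da}+\Od(\lambda^4),\\
H_{23}/k&=-Je^{-i\da}+\tfrac12\Ah\,u_2u_3^*+\Od(\lambda^4).\nonumber
\end{align}
In the Dyson series for $S$, each product of off-diagonal entries is multiplied by the divided difference of $F(z)=e^{-izL}$ at the diagonal energies visited. Writing $f=f_+$, we have
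\begin{gather}
S_{e3}=-2i\,e^{-i(\Delta+a)}f\,\frac{H_{e3}}k+\Od(\lambda^3),\qquad S_{e2}=-2i\,e^{-ia}\sin a\,\frac{H_{e2}}V+\Od(\lambda^3),\nonumber\\
S_{ee}=e^{-2ia}+\Od(\lambda^2).
\label{eq:S}
\end{gather}

\noindent{\bf Appearance.} Eqs.~\eqref{eq:Ame} and~\eqref{eq:S} give $\mathcal A_{\mu e}=-2i\,e^{-i(\Delta+a+\da)}\left(s_{23}s_{13}f+Q\right)+\Od(\lambda^3)$, where
\begin{equation}
Q=\tfrac12s_{23}\xi_3\Ah f+c_{23}\,e^{i\Delta}\sin a\left(\frac{\alpha s_{12}c_{12}}{\Ah}\,e^{i\da}+\tfrac12\xi_2\right)-\tfrac i2\,\xi_\mu e^{i(\Delta-a)} .
\end{equation}
Hence $P^+_{\mu e}=4s_{23}^2s_{13}^2f^2+8s_{23}s_{13}f\,\re Q+\Od(\lambda^4)$. In the second term we may set $s_{23}=c_{23}=1/\sqrt2$. Its part proportional to $\alpha$ gives $X_c$ and $X_s$. Using the identity $\Ah f=f-\sin(\Delta-a)$, its sterile part becomes
\begin{align}
\sqrt2\,s_{13}f\Big\{&\re(\xi_\mu+\xi_\tau)\left[f-\sin(\Delta-a)\right]\nonumber\\
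&+\sin a\ \re\!\left[(\xi_\mu-\xi_\tau)e^{i\Delta}\right]+2\,\im\!\left[\xi_\mu e^{i(\Delta-a)}\right]\Big\}.
\end{align}
Collecting the terms in $f$, $\sin\Delta$ and $\cos\Delta$ inside the braces gives Eq.~\eqref{eq:coef}. Reversing $a$ and all phases turns $f_+$ into $f_-$ and changes the signs of $X_s$ and $Y_2$ only. This establishes Eq.~\eqref{eq:five}.

\medskip
\noindent{\bf Disappearance.} Take NH first. State 2 couples to the others only at order $\lambda^2$, so $S_{22}=1+\Od(\lambda^4)$ after removing an overall phase. Write $S_{33}=|S_{33}|e^{-2i\Delta'}$, where $\Delta'=\Delta+\Od(\lambda^2)$. Unitarity gives $|S_{33}|=1-\frac12|S_{e3}|^2+\Od(\lambda^4)$. Eq.~\eqref{eq:Amm} becomes
\begin{gather}
\frac{e^{i\Delta'}\mathcal A_{\mu\mu}}{c_{24}^2}=\left(c_{23}^2+s_{23}^2|S_{33}|\right)\cos\Delta'+i\left(c_{23}^2-s_{23}^2|S_{33}|\right)\sin\Delta'+Ze^{i\Delta'}+\Od(\lambda^4),\nonumber\\
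Z=s_{23}c_{23}(S_{23}+S_{32})-u_e^*u_\mu S_{e\mu}-u_eu_\mu^*S_{\mu e}=\Od(\lambda^2).
\label{eq:Z}
\end{gather}
The real part vanishes at $\Delta=\pi/2+\Od(\lambda^2)$, with slope $-1+\Od(\lambda^2)$. The imaginary part has slope $\Od(\lambda^2)$ there. The smallest modulus is therefore $|d_+|$, where
\begin{equation}
d_+=\left[\cos2\theta_{23}+\tfrac12s_{23}^2|S_{e3}|^2+\re Z\right]_{\Delta=\pi/2}+\Od(\lambda^4).
\end{equation}
The Dyson series gives
\begin{equation}
S_{23}+S_{32}=2\,\re H_{23}\ F[0,k]+2\,\re(H_{e2}^*H_{e3})\ F[0,V,k]+\Od(\lambda^4).
\end{equation}
At $kL=\pi$ we have $F[0,k]=-2/k$ and
\begin{equation}
k^2\,\re F[0,V,k]=\frac1{\Ah}-\frac{\cos2a}{\Ah(1-\Ah)}-\frac1{1-\Ah}=-2h,\qquad h=\frac{1-\sin^2a/\Ah}{1-\Ah}.
\end{equation}
At the same point $f=\cos a/(1-\Ah)$, and the last two terms of $Z$ equal $4s_{23}s_{13}f\,e^{-ia}\,\re\xi_\mu$. Adding the pieces,
\begin{align}
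d_+={}&\cos2\theta_{23}+2s_{23}^2s_{13}^2f^2-\Ah\,\re(u_2u_3^*)+2J(1-h)\cos\da\nonumber\\
&+\Ah s_{13}\left(f^2\,\re\xi_3-h\,\re\xi_2\right)+2\sqrt2\,s_{13}f\cos a\ \re\xi_\mu+\Od(\lambda^4),
\label{eq:dplus}
\end{align}
with $\Ah=\Ah_*$. This expression is unchanged when all phases are reversed, so $d_-$ follows from $\Ah\to-\Ah$. Probabilities are invariant under $H\to-H^*$ together with conjugation of $T$. Hence Eq.~\eqref{eq:dplus} also holds for IH, with $\Ah$ and $\alpha$ negative.

The quantity $D$ is the part of Eq.~\eqref{eq:dplus} that is odd in $\Ah$. The even and odd parts that we need are
\begin{gather}
f^2=g(1+\Ah^2)+2g\Ah,\qquad h=g(1-\Ah^2)-g'\Ah,\qquad f\cos a=g(1-\Ah^2)(1+\Ah).
\end{gather}
In addition, $\re(u_2u_3^*)=\frac12(s_{24}^2-s_{34}^2)+\cos2\theta_{23}\,s_{24}s_{34}\cos\delta_{34}+\Od(\lambda^4)$. Substitution gives Eq.~\eqref{eq:D}.

\section{Marginalization in the disappearance channel}
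\label{app:chi}

Consider one beam mode. We keep a window of fixed width around the true dip that contains no other minimum. Discarding the remaining bins, and any priors, can only lower $\chi^2$. The bins are taken to be narrow compared with $w$. We need only consider test points with $\chi^2=\Od(\rho\lambda^5)$, since all others already satisfy Eq.~\eqref{eq:law}.

Write the difference of the true and test densities as $n-n'=\rho\,[\eta+x\psi(x)]$. This defines a number $\eta$ and a smooth function $\psi$. By Eq.~\eqref{eq:Z}, $P_{\mu\mu}=\cos^2\Delta+\Od(\lambda^2)$, and the second order term is a combination of finitely many fixed smooth functions. Changes of $|\ldm|$, the normalization and the energy scale add finitely many more. Up to $\Od(\lambda^3)$, $\psi$ therefore lies in a fixed finite-dimensional space, on which all norms are equivalent.

With Eq.~\eqref{eq:w}, $\chi^2$ splits into three terms:
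\begin{equation}
\chi^2\simeq\rho\int\frac{\eta^2\,dx}{x^2+w^2}+2\rho\,\eta\int\frac{x\psi\,dx}{x^2+w^2}+\rho\int\frac{x^2\psi^2\,dx}{x^2+w^2}.
\end{equation}
The first is $\pi\rho\eta^2/w+\Od(\rho\eta^2)$. In the second, the contribution of $\psi(0)$ is odd and drops out, so the term is bounded by $K\rho|\eta|\,\|\psi\|$. The third is at least $K'\rho\|\psi\|^2-\Od(\rho\lambda^6)$. The positive constants $K$ and $K'$ do not depend on $w$. The flux shape and the departure from a parabola multiply the integrands by a smooth factor $1+\Od(x)+\Od(\lambda)$. This changes the constants and gives a relative $\Od(\lambda)$ correction to the first term. The last two terms together exceed $-K^2\rho\eta^2/4K'-\Od(\rho\lambda^6)$, so
\begin{equation}
\chi^2\ \ge\ \frac{\pi\rho}{w}\,\eta^2\,[1-\Od(\lambda)]-\Od(\rho\lambda^6).
\end{equation}

The same estimates show that $\chi^2=\Od(\rho\lambda^5)$ requires $\eta=\Od(\lambda^3)$ and $\|\psi\|=\Od(\lambda^{5/2})$. The test dip is then displaced by at most $\Od(\lambda^{5/2})$, and its normalization differs by at most $\Od(\lambda^2)$. Hence $\eta=w^2-w'^2+\Od(\lambda^4)$. We take $\sigma_\Delta^2+b$ to be known to relative accuracy $\Od(\lambda)$. It follows that $\bar d'^{\,2}=\bar d^{\,2}+\Od(\lambda^3)$, and in the wrong octant $\bar d'=-\bar d+\Od(\lambda^2)$.

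Let $z$ be the shift of the test value of $(\sigma_\Delta^2+b)_\nu-(\sigma_\Delta^2+b)_{\bar\nu}$, which carries the penalty $z^2/s_{\rm cal}^2$. Eq.~\eqref{eq:w} gives
\begin{equation}
\eta_\nu-\eta_{\bar\nu}+z=4(1-\epsilon)\left(\bar dD-\bar d'D'\right)+\Od(\lambda^4)=4(1-\epsilon)\,\bar d\,(D+D')+\Od(\lambda^4).
\end{equation}
Since $\pi\rho_j/w_j=I_j[1+\Od(\lambda)]$, the total $\chi^2$ is bounded below, at leading order, by
\begin{equation}
I_\nu\eta_\nu^2+I_{\bar\nu}\eta_{\bar\nu}^2+\frac{z^2}{s_{\rm cal}^2}\ \ge\ \frac{(\eta_\nu-\eta_{\bar\nu}+z)^2}{I_\nu^{-1}+I_{\bar\nu}^{-1}+s_{\rm cal}^2},
\end{equation}
where we used the Cauchy--Schwarz inequality. As $D$ and $D'$ have the same sign, this is Eq.~\eqref{eq:law}.

\end{document}
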